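\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand\Z{{\mathbb Z}}
\newcommand\Q{{\mathbb Q}}
\newcommand\F{{\mathbb F}}
\newcommand\m{{\mathfrak m}}
\newcommand\Sy{{\mathfrak S}}

\begin{document}

\title[Koszul homology of the second Veronese]{Koszul homology of the second Veronese in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{Primary 13D02; Secondary 05E45, 20C30}
\keywords{Koszul homology, Veronese ring, lowest strand, matching complex, torsion}

\begin{abstract}
We answer two questions of A.~Conca, L.~Katth\"an and V.~Reiner about the Koszul homology $H_*(\m^2)$ of the square of the maximal ideal of a polynomial ring $S$ in characteristic $p$. We prove that the standard determinantal cycles span the lowest strand of $H_*(\m^2)$ for every $p\geq 5$, but not for $p=3$. We then show that, unlike in characteristic zero, the algebra $H_*(\m^2)$ is not generated by its lowest strand when $p\geq 5$ and $S$ has at least $(p^2+6p+1)/4$ variables. We obtain the same conclusion for the Koszul homology of the second Veronese ring $S^{(2)}$, for all sufficiently large primes $p\equiv 1 \pmod 4$.
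\end{abstract}

\maketitle

\tableofcontents

\section{Definitions and known results}

In 1981, T.~J\'ozefiak, P.~Pragacz and J.~Weyman \cite{JPW} found the syzygies of the second Veronese ring in characteristic zero. Their multilinear part reappeared in the work of S.~Bouc \cite{Bo} as the rational homology of the complex of matchings in a complete graph; the connection is explained in \cite{R-R}. In positive characteristic the syzygies are different, as J.~Andersen \cite{An} discovered for $p=5$, and they are still not known. Our subject is the multiplication of syzygies.

\begin{definition}\label{def}
Let $k$ be a commutative ring, let $S=k[x_1,\ldots,x_n]$, and let $\m=(x_1,\ldots,x_n)$.
\begin{enumerate}
\item[(i)] The Koszul complex of $\m^2$ is the differential graded algebra $K=S\otimes\Lambda S_2$. We write $[q]$ for the exterior generator given by a quadric $q$, so that $\partial[q]=q$, and we shorten $[x_ux_v]$ to $[uv]$. The homology algebra of $K$ is denoted by $H_*(\m^2)$.
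\item[(ii)] Put $K^{(r)}=S_r\otimes \Lambda S_2$. Then $\partial K^{(r)}\subset K^{(r+2)}$, and the homology $H^{(r)}$ at $K^{(r)}$ is called the $r$th strand. We have $H^{(0)}=k$ and $H^{(r)}H^{(r')}\subset H^{(r+r')}$. The lowest strand of $H_*(\m^2)$ is $H^{(1)}$.
\item[(iii)] The Koszul homology of the Veronese ring $S^{(2)}=\bigoplus_j S_{2j}$ is the subalgebra $H_*(S^{(2)})=\bigoplus_j H^{(2j)}$.  Its lowest strand is $H^{(2)}$.
\item[(iv)] The complex $K$ is $\Z^n$-graded. For a set $I$ of indices, $K(I)$ is its part of multidegree $\prod_{u\in I}x_u$. It has a basis indexed by the matchings on $I$, that is, by the sets of pairwise disjoint edges, and $K^{(r)}(I)$ corresponds to the matchings that miss $r$ vertices. For $I=\{1,\ldots,N\}$ we write $K(N)$ and $H^{(r)}(N;k)$. The symmetric group $\Sy_N$ acts on both.
\item[(v)] A homology class is \emph{liftable} if it is a $k$-linear combination of classes of integral cycles. Products of liftable classes are liftable. For a fixed prime $p$, let $Y^{(r)}(N)$ be the quotient of $H^{(r)}(N;\F_p)$ by the liftable classes. By the universal coefficient theorem,
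$$Y^{(r)}(N)\cong \mathrm{Tor}\big(H^{(r+2)}(N;\Z),\F_p\big).$$
\end{enumerate}
\end{definition}

We denote by $S^\mu$ the Specht module of a partition $\mu$, and by $d(\mu)$ the number of boxes on the main diagonal of $\mu$.

\begin{theorem}\label{known}\
\begin{enumerate}
\item[(i)] \cite{JPW,Bo} $H^{(r)}(N;\Q)$ is the direct sum of the modules $S^\mu$ over the self-conjugate partitions $\mu$ of $N$ with $d(\mu)=r$. In particular, it vanishes for $N<r^2$, and $\dim H^{(1)}(2t+1;\Q)=\binom{2t}{t}$.
\item[(ii)] \cite{Bo} For $N\leq 7$, the only torsion in the integral homology of $K(N)$ is $H^{(3)}(7;\Z)=\Z/3$.
\end{enumerate}
\end{theorem}

There is a standard family of cycles in the lowest strand (see \cite{BCR,CKR}). Given $\mathbf a=(a_0,\ldots,a_t)$ and a linear form $\ell=\sum c_ix_i$ with indeterminate coefficients, consider
\begin{equation}\label{zeta}
\sum_{j=0}^t(-1)^j x_{a_j}\bigwedge_{i\neq j}[x_{a_i}\ell].
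\end{equation}
This is a cycle, because its product with $\ell$ is a boundary. For $\mathbf b=(b_1,\ldots,b_t)$, let $z_{\mathbf a,\mathbf b}$ be the coefficient of $c_{b_1}\cdots c_{b_t}$ in \eqref{zeta}.\footnote{This is $\sum_\sigma \mathrm{sgn}(\sigma)\,x_{a_{\sigma(0)}}[a_{\sigma(1)}b_1]\cdots[a_{\sigma(t)}b_t]$ divided by the factorials of the multiplicities in $\mathbf b$. The division is needed for the spanning question to be of interest: in characteristic $p$ the undivided sums of multidegree $(p+1,1^p)$ all vanish.}

\begin{theorem}[\cite{CKR}]
Over a field of characteristic zero, the cycles $z_{\mathbf a,\mathbf b}$ span $H^{(1)}$, and each of the algebras $H_*(\m^2)$ and $H_*(S^{(2)})$ is generated by its lowest strand.
\end{theorem}

Conca, Katth\"an and Reiner observed that the spanning statement fails in characteristic $2$, and they raised the following questions. The first is Question 2.6 of \cite{CKR}.

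\begin{question}[A. Conca, L. Katth\"an, V. Reiner]\label{q}\
\begin{enumerate}
\item[(a)] Is $H^{(1)}$ spanned by the cycles $z_{\mathbf a,\mathbf b}$ in odd characteristic?
\item[(b)] Are $H_*(\m^2)$ and $H_*(S^{(2)})$ generated by their lowest strands in positive characteristic, or over $\Z$?
\end{enumerate}
\end{question}

We settle (a) for every odd prime. We show that in positive characteristic the answer to (b) is negative for both algebras.

\begin{theorem}\label{main}
Let $k$ be a field of odd characteristic $p$, and put $N_p=(p^2+6p+1)/4$.
\begin{enumerate}
\item[(i)] If $p\geq5$, then the cycles $z_{\mathbf a,\mathbf b}$ span $H^{(1)}$ for every $n$. If $p=3$ and $n\geq 7$, they do not.
\item[(ii)] If $p\geq 5$ and $n\geq N_p$, then $H_*(\m^2)$ is not generated by $H^{(1)}$.
\item[(iii)] There is a constant $p_0$ such that $H_*(S^{(2)})$ is not generated by $H^{(2)}$ whenever $p>p_0$, $p\equiv 1\pmod 4$ and $n\geq N_p$.
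\end{enumerate}
In (ii) and (iii), generation fails in the strand $(p-1)/2$.
\end{theorem}

The three parts are proved in Sections 3, 4 and 5. We do not decide (b) over $\Z$, or for the primes that the theorem leaves out.

The number $N_p$ comes from the work of J.~Jonsson \cite{Jo}. He predicted $p$-torsion in the homology of $K(N_p)$ and confirmed it for $p\leq 13$, using Andersen's example for $p=5$ and a computer for larger $p$. We need this torsion for all $p$, and we construct it inside the direct summand of $K(N_p)$ that he singled out. The multilinear part of the lowest strand is the top homology of a matching complex on an odd number of vertices; for earlier work on it see \cite{S-W,W-L}.

\section{Operations on the Koszul complex}

Here we collect the chain maps used in the proofs. The first two change the number of vertices. The other two compare the multilinear part of $K$ with other multidegrees.

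Let $\iota_{uv}$ be the odd derivation of $K$ which sends $[uv]$ to $1$ and all the other generators to $0$. Let $X_N=\sum_{j<N}(j\,N)\in\Z\Sy_N$ be the Jucys--Murphy element. Part (ii) below is the familiar sequence obtained by deleting a vertex (compare \cite{Bo}).

\begin{proposition}\label{ops}\
\begin{enumerate}
\item[(i)] The map $\iota_{uv}\colon K(I)\to K(I\setminus\{u,v\})$ preserves strands and anticommutes with $\partial$.
\item[(ii)] There is an exact sequence of $\Sy_{N-1}$-modules
$$H^{(r-1)}(N-1;k)\stackrel{x_N}{\longrightarrow} H^{(r)}(N;k)\longrightarrow \mathrm{Ind}_{\Sy_{N-2}}^{\Sy_{N-1}}H^{(r)}(N-2;k).$$
\item[(iii)] $X_N$ annihilates the image of the first map in (ii).
\end{enumerate}
\end{proposition}

\begin{proof}
(i) This follows from the formula $\partial=\sum_{u\leq v}x_ux_v\iota_{uv}$.

(ii) The maps $\iota_{jN}$, $j<N$, give a surjection of $K(N)$ onto the direct sum of the complexes $K(\{1,\ldots,N-1\}\setminus\{j\})$. Its kernel is $x_NK(N-1)$.

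(iii) Let $z\in K(N-1)$ be a cycle. Write $z_j$ for the partial derivative of $z$ with respect to $x_j$, taken in the factor $S$. Differentiating $\partial z=0$ gives $\partial z_j=-\sum_l x_l\iota_{jl}z$. Hence
$$\partial\Big(\sum_j[jN]z_j\Big)=\sum_jx_jx_Nz_j+\sum_{j,l}x_l[jN]\iota_{jl}z=X_N(x_Nz).$$
In the last equality, the first sum accounts for the transpositions of $N$ with an unmatched vertex, and the second for those with a matched vertex $l$.
\end{proof}

Recall that the residue of the box $(i,j)$ of a partition is $j-i$ modulo $p$. We use the following standard facts (see \cite{Kl}). The $p$-blocks of $\Sy_N$ are labelled by their contents, which are multisets of residues, and the content of the block of $S^\mu$ consists of the residues of the boxes of $\mu$. If a module lies in the block of content $\beta$, then the generalized $i$-eigenspace of $X_N$ on it lies in the block of $\Sy_{N-1}$ of content $\beta\setminus\{i\}$. Induction from $\Sy_{N-1}$ to $\Sy_N$ adds one residue to the content.

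\begin{corollary}\label{zero}
If $H^{(r)}(N;\F_p)$ has a nonzero component in the block of content $\beta$, then the residue $0$ occurs at least $r$ times in $\beta$.
\end{corollary}

\begin{proof}
We use induction on $N$, the cases $N\leq 1$ being clear. Let $P\neq0$ be a generalized eigenspace of $X_N$ on the given component, with eigenvalue $i$.

If $P$ has a nonzero image under the second map of Proposition \ref{ops}(ii), then $H^{(r)}(N-2;\F_p)$ has a nonzero component whose content is contained in $\beta$, and we are done. Otherwise $P$ lies in the image of the first map. Then $i=0$ by Proposition \ref{ops}(iii), and $H^{(r-1)}(N-1;\F_p)$ has a nonzero component of content $\beta\setminus\{0\}$. This content contains $0$ at least $r-1$ times.
\end{proof}

For a multidegree $\gamma$ of total degree $N$, fix a map $\pi$ from $\{1,\ldots,N\}$ to the set of indices, with $|\pi^{-1}(i)|=\gamma_i$. Let $\Sy_\gamma\subset\Sy_N$ be the Young subgroup preserving each fiber. The \emph{polarization} $P\colon K_\gamma\to K(N)$ substitutes $\sum_{\pi(u)=i}x_u$ for $x_i$ and takes the multilinear part.

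\begin{lemma}\label{pol}
The map $P$ is a chain map with $\Sy_\gamma$-invariant values. If $2$ is invertible in $k$, then $P$ is injective on $K^{(1)}_\gamma$.
\end{lemma}

\begin{proof}
The first statement is clear. A basis monomial of $K_\gamma^{(1)}$ is sent to a combination of all the matchings lying over it, with coefficients $\pm2^j$, where $j$ is the number of its factors of the form $[ii]$. Different monomials have images with disjoint supports.
\end{proof}

In the opposite direction we allow anticommuting variables. Let $V=\{v_1,\ldots,v_m\}$ be a set of variables, each declared even or odd. We introduce symbols
$$[v_iv_j]=(-1)^{|v_i||v_j|}[v_jv_i]\qquad\text{of parity } |v_i|+|v_j|+1,$$
with $[v_iv_i]=0$ for odd $v_i$. Let $K\langle V\rangle$ be the algebra which is polynomial on the even, and exterior on the odd, variables and symbols. Its differential is the odd derivation with $\partial[v_iv_j]=v_iv_j$ and $\partial v_i=0$. Strands and multidegrees are defined as before, and if all variables are even we recover $K$.

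Let $p$ be odd and suppose that $\gamma_i<p$ for all $i$. Let $\chi$ be the character of $\Sy_\gamma$ which is trivial on the factors belonging to even variables and is the sign on the others. Denote by $\epsilon_\gamma\in\Z_{(p)}\Sy_\gamma$ its idempotent. The next lemma is a form of the reduction by signed Young subgroups used in \cite{Jo}.

\begin{lemma}\label{spec}
Over $\Z_{(p)}$ there is a strand-preserving chain map $\sigma\colon K(N)\to K\langle V\rangle_\gamma$ with $\sigma\epsilon_\gamma=\sigma$, which restricts to an isomorphism
$$\epsilon_\gamma K(N)\cong K\langle V\rangle_\gamma .$$
If $c\in K(I)$ and $c'\in K(I')$ for complementary subsets $I,I'$, then $\sigma(cc')=\pm\sigma(c)\sigma(c')$, where the maps on the right are defined by the restrictions of $\pi$.
\end{lemma}

\begin{proof}
Let $\theta_u$ be a new odd variable if $v_{\pi(u)}$ is odd, and let $\theta_u=1$ otherwise. The substitution $x_u\mapsto\theta_uv_{\pi(u)}$ extends to a map of differential algebras sending $[uw]$ to $\pm\theta_u\theta_w[v_{\pi(u)}v_{\pi(w)}]$. Define $\sigma$ as the coefficient of $\theta_1\cdots\theta_N$, with the $\theta_u$ collected on the right. This is a chain map, it is multiplicative up to sign, and $\sigma g=\chi(g)\sigma$ for $g\in\Sy_\gamma$.

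The $\Sy_\gamma$-orbits of matchings correspond to formal monomials of multidegree $\gamma$. The stabilizer of a matching is generated by interchanges of two equal factors of the monomial, and by flips of edges that lie inside a fiber. So an orbit is killed by $\epsilon_\gamma$ exactly when its monomial has a repeated odd factor or a factor $[v_iv_i]$ with $v_i$ odd. These are precisely the monomials that vanish in $K\langle V\rangle$.
\end{proof}

By Pieri's rules, $\epsilon_\gamma S^\mu\neq0$ if and only if $\mu$ can be built by successively adding strips of sizes $\gamma_i$, horizontal for even $v_i$ and vertical for odd $v_i$.

\section{The answer to the spanning question}

In this section $k$ is a field of characteristic different from $2$. We identify a vertex $u\in I$ with the corresponding basis vector of $k^I$, and an edge $uv$ with the vector $u+v$. We put $\Sigma_I=\sum_{u\in I}u$. All multilinear forms are alternating, and $L,L',L''$ denote tuples of distinct vertices.

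\begin{lemma}\label{edge}
Let $\theta$ be an $m$-form on $k^J$, where $m\geq1$ and $|J|\geq m+2$. If $\theta(f,L)=0$ for every edge $f$ and every $(m-1)$-tuple $L$ disjoint from $f$, then $\theta=0$.
\end{lemma}

\begin{proof}
There are at least three vertices outside $L$, and the values of $\theta(\cdot,L)$ at any two of them add up to zero. As $2$ is invertible, all these values vanish.
\end{proof}

Let $|I|=2t+1$. An element of $K^{(1)}(I)$ is an alternating function $c(f_1,\ldots,f_t)$ of $t$ pairwise disjoint edges. It is a cycle when
$$c(uv,f_2,\ldots,f_t)+c(vw,f_2,\ldots,f_t)+c(wu,f_2,\ldots,f_t)=0,$$
where $u,v,w$ are the vertices missed by $f_2,\ldots,f_t$. There are no boundaries in this strand.

Let $\Omega(I)$ be the space of $t$-forms $\omega$ on $k^I$ whose contraction with $\Sigma_I$ is zero. It has dimension $\binom{2t}t$. The restriction $c_\omega$ of $\omega$ to tuples of disjoint edges is a cycle, since the sum above equals $2\omega(\Sigma_I,f_2,\ldots,f_t)$. Note also that if $\omega\in\Omega(I)$ and $f$ is an edge, then $\omega(f,\cdot)$ restricts to an element of $\Omega(I\setminus f)$.

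\begin{proposition}\label{forms}
If $6$ is invertible in $k$, then $\omega\mapsto c_\omega$ is an isomorphism from $\Omega(I)$ onto the space of cycles in $K^{(1)}(I)$.
\end{proposition}

\begin{proof}
We use induction on $t$; the case $t=0$ is trivial. If $c_\omega=0$, then by induction $\omega(f,\cdot)$ vanishes on $k^{I\setminus f}$ for each edge $f$, so $\omega=0$ by Lemma \ref{edge}. For $t\leq3$, surjectivity now follows by comparing dimensions, using Theorem \ref{known}.

Let $t\geq4$ and let $c$ be a cycle. For each edge $f$, the cycle $c(f,\cdot)$ comes from a unique $\omega_f\in\Omega(I\setminus f)$. By injectivity,
\begin{equation}\label{comp}
\omega_e(f,L')=-\omega_f(e,L')
\end{equation}
whenever the edges $e,f$ and the $(t-2)$-tuple $L'$ are pairwise disjoint. We glue the forms $\omega_f$ together.

For distinct vertices $u,v,w,w'$, consider the $(t-1)$-form
$$\theta=\omega_{uw}+\omega_{vw'}-\omega_{uw'}-\omega_{vw}$$
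on the remaining $2t-3$ vertices. The vector $uw+vw'-uw'-vw$ is zero, so \eqref{comp} gives $\theta(f,L')=0$. Since $2t-3\geq t+1$, Lemma \ref{edge} shows that $\theta=0$. Consequently, for a $(t-1)$-tuple $L$ and $u\notin L$, the scalar
$$g(u,L)=\tfrac12\big(\omega_{uv}(L)+\omega_{uw}(L)-\omega_{vw}(L)\big)$$
does not depend on the choice of distinct $v,w$ outside $L\cup\{u\}$. It is alternating in $L$, and
\begin{equation}\label{sum}
g(u,L)+g(v,L)=\omega_{uv}(L).
\end{equation}

We allow an edge as an argument of $g$ by additivity. Then
\begin{equation}\label{three}
g(u,f,L')=-\omega_f(u,L')\qquad\text{for } u\notin f\cup L'.
\end{equation}
Indeed, by \eqref{comp} and \eqref{sum}, the two sides have the same sum over any two of the $t+1$ admissible values of $u$.

Next we show that $g$ is alternating in all its arguments. For $u\neq w$, consider the $(t-2)$-form $\theta'(L')=g(u,w,L')+g(w,u,L')$ on the other $2t-1$ vertices. By \eqref{three},
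$$\theta'(f,L'')=\omega_f(u,w,L'')+\omega_f(w,u,L'')=0,$$
so $\theta'=0$ by Lemma \ref{edge}. Thus $g$ defines a $t$-form $\omega$ on $k^I$. By \eqref{sum}, $\omega(f,\cdot)$ restricts to $\omega_f$, and therefore $\omega$ agrees with $c$ on disjoint edges. Finally,
$$\omega(\Sigma_I,f,L')=-\omega_f(\Sigma_{I\setminus f},L')=0,$$
and one more application of Lemma \ref{edge} gives $\omega\in\Omega(I)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(i)]
For $p=3$, Theorem \ref{known}(ii) gives $Y^{(1)}(7)\neq0$. The cycles $z_{\mathbf a,\mathbf b}$ are integral, so they do not span.

Let $p\geq5$. For a tuple $A$ of $t+1$ distinct elements of $I$, let $\eta_A$ be the exterior product of the corresponding coordinate functions. Let $\omega_A=\eta_A(\Sigma_I,\cdot)\in\Omega(I)$. If the disjoint edges $f_1,\ldots,f_t$ miss the vertex $w$, then
$$\omega_A(f_1,\ldots,f_t)=\eta_A(w,f_1,\ldots,f_t).$$
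This is zero unless $w\in A$ and each $f_i$ has exactly one end in $A$. In that case it is the sign of the resulting permutation of $A$. Hence $c_{\omega_A}=z_{A,I\setminus A}$.

Now let $c\in K^{(1)}$ be a cycle of an arbitrary multidegree $\gamma$, with $|\gamma|=2t+1$. Let $J$ be the support of $\gamma$, and let $\pi\colon k^I\to k^J$ be the surjection induced by the map used in polarization. By Lemma \ref{pol} and Proposition \ref{forms}, $P(c)=c_\omega$ for a unique $\omega\in\Omega(I)$, and $\omega$ is $\Sy_\gamma$-invariant. An invariant alternating form vanishes on any tuple with two vertices in the same fiber. So $\omega=\pi^*\bar\omega$ for a $t$-form $\bar\omega$ on $k^J$, and the contraction of $\bar\omega$ with $\bar\gamma=\pi(\Sigma_I)$ is zero. Here $\bar\gamma$ is just $\gamma$ modulo $p$.

If $\bar\gamma=0$, then $t\geq2$ and $|J|\leq(2t+1)/p<t$. So $\bar\omega=0$, and $c=0$ by Lemma \ref{pol}.

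If $\bar\gamma\neq0$, then $\bar\omega$ is the contraction of a $(t+1)$-form with $\bar\gamma$. It is therefore a combination of the forms $\eta_{\mathbf a}(\bar\gamma,\cdot)$, where $\mathbf a$ is a tuple of distinct elements of $J$. The pullback of such a form is $\sum_{\pi(A)=\mathbf a}\omega_A$. The corresponding cycle is
$$\sum_{\pi(A)=\mathbf a}z_{A,I\setminus A}=P(z_{\mathbf a,\mathbf b}),$$
where $\mathbf b$ completes $\mathbf a$ to the multidegree $\gamma$; the equality is obtained by polarizing \eqref{zeta}. Since $P$ is injective, $c$ is a combination of the cycles $z_{\mathbf a,\mathbf b}$.
\end{proof}

\section{$H^{(1)}$ does not generate $H_*(\m^2)$ for $p\geq5$}

Generation is not affected by extending the field, so from now on $k=\F_p$. Write $p=2s-3$, so that $N_p=s^2-2$. Let $V$ consist of odd variables $\xi_1,\ldots,\xi_s$ and one even variable $y$. Following \cite{Jo}, we consider the multidegree $\alpha$ which is $s-1$ in each $\xi_i$ and $s-2$ in $y$. Its entries are less than $p$, and $|\alpha|=N_p$.

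\begin{proposition}\label{tors}
For every odd prime $p$ we have $\epsilon_\alpha Y^{(s-2)}(N_p)\neq0$.
\end{proposition}

\begin{proof}
We work in $K\langle V\rangle$. Put $e_{ij}=[\xi_i\xi_j]=-e_{ji}$, which is odd, and $f_i=[\xi_iy]$, which is even. Put $\xi=\xi_1\cdots\xi_s$. The element
$$z=\xi\, f_1^{s-2}\prod_{2\leq i<j\leq s}e_{ij}$$
is an integral cycle of multidegree $\alpha$ in the strand $s$. By Theorem \ref{known}(i) and Lemma \ref{spec}, its class over $\Z_{(p)}$ is torsion. By Definition \ref{def}(v), it suffices to prove that $z$ is not a boundary modulo $p$. We construct a linear map $\varphi$ which vanishes on boundaries but not on $z$. In doing so we may divide by the differential ideal generated by $[yy]$ and $y^2$.

Let $E$ be the exterior algebra on the $e_{ij}$, with top monomial $e$. Let $\delta_{ij}=-\delta_{ji}$ be the left derivative with respect to $e_{ij}$. Let $\varepsilon_1,\ldots,\varepsilon_s$ be the standard basis of $\F_p^s$. There is a unique linear map $\tau\colon E\to\Lambda\F_p^s$ with
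$$\tau(e)=1,\qquad \tau(\delta_{ij}w)=(\varepsilon_i-\varepsilon_j)\wedge\tau(w).$$
For a monomial $w$, the element $\tau(w)$ is, up to sign, the product of the vectors $\varepsilon_i-\varepsilon_j$ over the $e_{ij}$ that are absent from $w$.

Let $D_i$ be the left derivative with respect to $\xi_i$. For $m\in\Z^s$ put $\rho(m)=\sum_u(m_u+1)\varepsilon_u$. We use multi-index notation, and $1_i$ is the $i$th unit multi-index. The monomials of multidegree $\alpha$ in the strand $s$ are of two kinds, and we set
\begin{align*}
\varphi(\xi f^mw)&=m!\,\tau(w) && (|m|=s-2),\\
\varphi\big((D_l\xi)\,yf^mw\big)&=(-1)^{s+1}m!\,\rho(m)\wedge\tau(w) && (|m|=s-3).
\end{align*}
Both values lie in $\Lambda^{s-1}\F_p^s$. We have
$$\varphi(z)=\pm(s-2)!\bigwedge_{j\geq2}(\varepsilon_1-\varepsilon_j)\neq0 .$$
It remains to check that $\varphi(\partial c)=0$ for the two kinds of monomials $c$ in the strand $s-2$.

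First let $c=(D_jD_iD_l\xi)\,yf^mw$. Then
$$\partial c=(-1)^{s-3}yf^m\big((D_l\xi)\delta_{ij}w+(D_i\xi)\delta_{jl}w+(D_j\xi)\delta_{li}w\big).$$
This is killed by $\varphi$, because $(\varepsilon_i-\varepsilon_j)+(\varepsilon_j-\varepsilon_l)+(\varepsilon_l-\varepsilon_i)=0$.

Now let $c=(D_jD_i\xi)f^mw$. Here $|m|=s-2$, and exactly $s-2$ of the $e_{uv}$ are absent from $w$. We have
$$\partial c=(-1)^s\xi f^m\delta_{ij}w+m_j(D_i\xi)\,yf^{m-1_j}w-m_i(D_j\xi)\,yf^{m-1_i}w .$$
If $m_i$ and $m_j$ are positive, then
\begin{equation}\label{cocycle}
\varphi(\partial c)=(-1)^sm!\,\big(\varepsilon_i-\varepsilon_j-\rho(m-1_j)+\rho(m-1_i)\big)\wedge\tau(w)=0.
\end{equation}
Suppose that $m_i=0$. Since $c$ has degree $s-1$ in $\xi_i$, the monomial $w$ contains every $e_{iu}$. So $\tau(w)$ is a product of $s-2$ vectors from the $(s-2)$-dimensional space
$$U=\Big\{a\in\F_p^s:\ a_i=0,\ \sum_u a_u=0\Big\}.$$
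The vector $\rho(m-1_i)$ has $i$th coordinate $0$, and the sum of its coordinates is $2s-3=p$. It therefore lies in $U$, and $\rho(m-1_i)\wedge\tau(w)=0$. The same holds with $j$ in place of $i$. Hence \eqref{cocycle} is valid in all cases.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(ii)]
By Theorem \ref{main}(i), every class in $H^{(1)}$ is liftable. So is every class in the subalgebra that $H^{(1)}$ generates. By Proposition \ref{tors}, for $n\geq N_p$ the strand $s-2=(p-1)/2$ contains a class which is not liftable.
\end{proof}

\section{$H^{(2)}$ does not generate $H_*(S^{(2)})$ for large $p\equiv1\pmod4$}

We have no description of the second strand comparable to Proposition \ref{forms}. Instead, we show that only factors of degree less than $6p$ can contribute to a product in multidegree $\alpha$, and that such factors are liftable for large $p$. We keep the notation of Section 4.

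\begin{lemma}\label{van}
Let $\gamma\leq\alpha$ entrywise, and let $r\geq2$. If $K\langle V\rangle_\gamma$ has nonzero homology over $\F_p$ in the strand $r$, then $|\gamma|\geq(r-2)^2$.
\end{lemma}

\begin{proof}
Put $N=|\gamma|$. By Lemma \ref{spec}, there is a block idempotent $b$ of $\Sy_N$ over the $p$-adic integers such that $\epsilon_\gamma bH^{(r)}(N;\F_p)\neq0$. The $p$-adic lattice $\epsilon_\gamma bK^{(r)}(N)$ is then nonzero. So this block contains a partition $\mu$ such that $S^\mu$ occurs in $K^{(r)}(N)$ in characteristic zero and $\epsilon_\gamma S^\mu\neq0$.

The second condition says that $\mu$ is a union of $s$ vertical strips and of one horizontal strip with at most $s-2$ boxes. Hence $\mu_1\leq 2s-2=p+1$.

The constituents of $\Lambda^t S_2$ have Frobenius coordinates of the form $(a_1+1,a_2+1,\ldots\mid a_1,a_2,\ldots)$ (see \cite{Ma}, I.5, Example 9). By the first condition, $\mu$ is obtained from such a partition by adding a horizontal strip. So the first column of $\mu$ is no longer than its first row.

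Thus $\mu$ fits in a square of side $p+1$, and it has at most two boxes of residue $0$ off the main diagonal. Corollary \ref{zero} gives $d(\mu)\geq r-2$.
\end{proof}

\begin{proposition}\label{two}
For all sufficiently large $p$, we have $Y^{(2)}(N)=0$ whenever $N\leq6p$.
\end{proposition}

\begin{proof}
Let $\kappa\in\Z[1/9!]\Sy_9$ be the central idempotent of the partition $(3,3,3)$. Take $p>9$ so large that the integral homology of $K(N)$ has no $p$-torsion for $N\leq22$. We claim that
\begin{equation}\label{kill}
\kappa H^{(2)}(N;\F_p)=0\qquad\text{for all } N\geq9 .
\end{equation}
For $N\leq22$ this follows from Theorem \ref{known}(i) and the branching rule.

Let $N>22$ be even, and let $c\in K^{(2)}(N)$ be a cycle. A matching that misses two vertices occurs in the boundary of exactly one perfect matching $M$. So $\kappa c$ is a boundary if and only if, for every $M$, it has the same coefficient at all the signed terms of $\partial M$. Consider two such terms, obtained by removing the edges $f$ and $f'$. Choose eleven edges of $M$ which include $f$, $f'$ and all the edges that meet $\{1,\ldots,9\}$. Apply $\iota_{uv}$ for all the other edges $uv$ of $M$. This map commutes with $\kappa$, and by Proposition \ref{ops}(i) it sends $c$ to a cycle on $22$ vertices. It therefore sends $\kappa c$ to a boundary. So the two coefficients agree, which proves \eqref{kill}.

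Suppose that $Y^{(2)}(N)\neq0$ for some $N\leq6p\leq7(p-1)$. Divide $\{1,\ldots,N\}$ into seven sets of size less than $p$. The corresponding Young subgroup has order prime to $p$, so the restriction of $Y^{(2)}(N)$ to it contains a tensor product of seven Specht modules. By \eqref{kill}, none of the seven partitions contains $(3,3,3)$. Each of them is thus built from two horizontal and two vertical strips. Let $W$ be a set of $14$ even and $14$ odd variables. We conclude that $\epsilon_\gamma Y^{(2)}(N)\neq0$ for some multidegree $\gamma$ of $W$ with all entries less than $p$. By Lemma \ref{spec}, the cokernel of the integral map
\begin{equation}\label{map}
\partial\colon K^{(2)}\langle W\rangle\longrightarrow K^{(4)}\langle W\rangle
\end{equation}
has $p$-torsion in multidegree $\gamma$.

The set $W$ does not depend on $p$. In \eqref{map}, replace the powers of the even symbols $[v_iv_j]$ by divided powers. Over $\Z_{(p)}$ this changes nothing in multidegree $\gamma$, where all exponents are less than $p$. The map $\partial$ commutes with the derivatives with respect to these symbols. Its graded dual is therefore a homomorphism of finitely generated free modules over the polynomial ring over $\Z$ generated by these derivatives. This ring is noetherian, so the $\Z$-torsion of the cokernel is annihilated by a single positive integer $C$. An integer matrix and its transpose have the same elementary divisors, so $p$ divides $C$. This happens for only finitely many $p$.
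\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(iii)]
Let $p\geq13$ be a prime for which Proposition \ref{two} holds, with $p\equiv1\pmod4$. Then $s-2=2q$ for an integer $q\geq3$.

Suppose that $H^{(s-2)}(N_p;\F_p)$ is spanned by products $u_1\cdots u_q$ of classes of the second strand. We may take the $u_i$ to be multilinear, on disjoint sets of vertices. By Lemma \ref{spec}, the strand $s-2$ of the homology of $K\langle V\rangle_\alpha$ is spanned by the products $\sigma(u_1)\cdots\sigma(u_q)$.

Consider one such product which is nonzero. If we omit the factor $\sigma(u_i)$, we get a nonzero class in the strand $s-4$. By Lemma \ref{van}, its total degree is at least $(s-6)^2$. So the total degree of $u_i$ is at most
$$s^2-2-(s-6)^2=12s-38<6p .$$
By Proposition \ref{two}, each $u_i$ is liftable. Hence all of $\epsilon_\alpha H^{(s-2)}(N_p;\F_p)$ is liftable, which contradicts Proposition \ref{tors}.
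\end{proof}

\section{Remaining cases}

Our argument requires the classes of the lowest strand to be liftable in the relevant degrees. This fails for $H_*(\m^2)$ when $p=3$, and for $H_*(S^{(2)})$ when $p=5$. We do not know whether generation holds in these two cases, in characteristic $2$, or over $\Z$.

We have not computed the constant $p_0$. The congruence $p\equiv1\pmod4$ serves only to place the class of Proposition \ref{tors} in an even strand, and we expect the conclusion of Theorem \ref{main}(iii) to hold for all $p\geq7$ and large $n$. It is also natural to ask whether we have found the first strand in which generation fails.

\begin{question}
Let $p\geq7$. Is $H^{(r)}$ spanned by products of the cycles $z_{\mathbf a,\mathbf b}$ for all $n$ and all $r<(p-1)/2$?
\end{question}

\begin{thebibliography}{JPW}

\bibitem[An]{An} J.~L.~Andersen, \emph{Determinantal rings associated with symmetric matrices: a counterexample}, Ph.D. thesis, University of Minnesota, 1992.

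\bibitem[Bo]{Bo} S.~Bouc, Homologie de certains ensembles de 2-sous-groupes des groupes sym\'etriques, \emph{J. Algebra} 150 (1992), 158--186.

\bibitem[BCR]{BCR} W.~Bruns, A.~Conca, T.~R\"omer, Koszul homology and syzygies of Veronese subalgebras, \emph{Math. Ann.} 351 (2011), 761--779.

\bibitem[CKR]{CKR} A.~Conca, L.~Katth\"an, V.~Reiner, The Koszul homology algebra of the second Veronese is generated by the lowest strand, \emph{J. Algebra} 571 (2021); arXiv:1710.04293.

\bibitem[Jo]{Jo} J.~Jonsson, More torsion in the homology of the matching complex, \emph{Experiment. Math.} 19 (2010); arXiv:1203.5658.

\bibitem[JPW]{JPW} T.~J\'ozefiak, P.~Pragacz, J.~Weyman, Resolutions of determinantal varieties and tensor complexes associated with symmetric and antisymmetric matrices, \emph{Ast\'erisque} 87--88 (1981), 109--189.

\bibitem[Kl]{Kl} A.~Kleshchev, \emph{Linear and projective representations of symmetric groups}, Cambridge University Press, 2005.

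\bibitem[Ma]{Ma} I.~G.~Macdonald, \emph{Symmetric functions and Hall polynomials}, second edition, Oxford University Press, 1995.

\bibitem[R-R]{R-R} V.~Reiner, J.~Roberts, Minimal resolutions and the homology of matching and chessboard complexes, \emph{J. Algebraic Combin.} 11 (2000), 135--154.

\bibitem[S-W]{S-W} J.~Shareshian, M.~L.~Wachs, Torsion in the matching complex and chessboard complex, \emph{Adv. Math.} 212 (2007), 525--570.

\bibitem[W-L]{W-L} Q.~Wang, W.~Li, Integral homology lattices of matching and circulant complexes, arXiv:2610.22082.

\end{thebibliography}

\end{document}
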